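\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}
\def\PGL{{\mathrm{PGL}}}
\def\SO{{\mathrm{SO}}}
\def\Spin{{\mathrm{Spin}}}
\def\Ind{{\mathrm{Ind}}}
\def\Res{{\mathrm{Res}}}
\def\Gal{{\mathrm{Gal}}}
\def\tr{{\mathrm{tr}\,}}

\begin{document}
\title[Odd Arthur packets for triality]{Cubic Base Change \\ and the Odd Arthur Packets for Triality $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11F72, 22E55}
\keywords{triality, Arthur multiplicity formula, base change, stable trace formula}
\maketitle

\section{\bf Introduction}

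This paper is concerned with Arthur's conjecture for the two largest families of non-tempered A-parameters of a triality group. Let $E/F$ be a cubic extension of number fields, and let $G$ be the quasi-split adjoint group of type $D_4$ attached to $E$. Gan and Savin \cite{GS}, working with the simply connected form, sorted the discrete A-parameters into six families according to the Arthur $\SL_2$. One family is tempered, two give the one-dimensional and the minimal representations, and a fourth, indexed by characters of tori, is the subject of \cite{GS}. The other two are indexed by cusp forms: a cuspidal representation $\tau$ of $\PGL_2(\A_E)$, or a cuspidal representation $\sigma$ of $\PGL_2(\A_F)$. In these two families $-1\in\SL_2(\C)$ has non-central image, and we call the parameters {\em odd}. They are the analogs of the Saito--Kurokawa parameters. Their multiplicity formula involves a root number $\epsilon_\psi$, namely that of the twisted triple product of $\tau$ or of the base change of $\sigma$.
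\vskip 5pt

Let $\psi$ be an odd parameter which is cohomological at one real place $u$ split in $E$. When $E/F$ is cyclic, we construct unitary representations $\pi_v^+$ and $\pi_v^-$ at every place, prove their endoscopic character identities, and show that the {\em entire} near equivalence class of $\psi$ in the discrete spectrum is
\[ L^2_\psi(G)\;\cong\bigoplus_{\prod_v\eta_v=\epsilon_\psi}\ \bigotimes_v\pi_v^{\eta_v}. \]
Nothing is assumed about ramification or about central L-values. For an arbitrary cubic field $E$, we determine $L^2_\psi(G)$ exactly as a representation of the adelic group away from $u$. We also prove a converse, again for every $E$. If a discrete automorphic representation has cohomology in odd degree at one split real place, then up to a twist it lies in one of these classes. Over $\Q$ and for cyclic $E$, these results describe all the odd degree cohomology of the discrete spectrum, in every weight and level. The precise statements are Theorems \ref{T:A}, \ref{T:B} and \ref{T:C}.
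\vskip 5pt

This falls short of the full conjecture for odd parameters in two respects. We need the real place $u$. And when $E/F$ is not Galois, we do not determine the component at $u$ which accompanies a given representation away from $u$; this is where $\epsilon_\psi$ enters.
\vskip 5pt

We use the stable trace formula, and no theta correspondence. The unknown term is the stable distribution on $G$ itself, and oddness allows us to deal with it in two steps. First, the stable character of an odd packet has coefficients of both signs. So there is a test function at $u$ which kills all stable distributions but has trace $1$ on each member of the packet. Second, Arthur's formula for $\SO_8$ imposes a sign condition on the discrete spectrum of the split group. This condition expresses the stable part of the twisted trace formula for cubic base change in terms of its endoscopic part, which is explicit. We never need a multiplicity formula for $\mathrm{PGSO}_8$. The stabilization \cite{MW} and the classification \cite{A3} are now unconditional, by \cite{HD} and \cite{AGIKMS}.
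\vskip 5pt

The paper is organized as follows.
\begin{itemize}
\item[-] In \S\ref{S:structure} we describe the endoscopic data, and in \S\ref{S:param} the odd parameters and the main theorems.
\item[-] \S\ref{S:real} concerns the real place $u$, and \S\ref{S:satake} shows that odd parameters can be recognized from their Satake parameters.
\item[-] In \S\ref{S:descent} we bring information on the component at $u$ down from $\SO_8$ to $G$. This gives the results for all cubic fields in \S\ref{S:all}.
\item[-] \S\ref{S:inert} treats the inert places, and \S\ref{S:AMF} proves the multiplicity formula.
\end{itemize}
\vskip 5pt

We end with the work closest to ours, besides \cite{GS}.
\begin{itemize}
\item Realizing a non-tempered packet as an endoscopic transfer, and finding its stable character by base change, follows Rogawski's treatment of $\mathrm U(3)$ \cite{Ro} and Arthur's of the classical groups \cite{A3}. Positivity in cyclic base change is used as in \cite{AC} and \cite{La}.
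\item Bergeron and Clozel \cite{BC} combined base change to the split form with \cite{A3} to show the vanishing of $H^1$ for trialitarian hyperbolic congruence manifolds. The three maps $\SO_8\to\mathrm{PGSO}_8$ are exploited by Chenevier and Gan \cite{CG}.
\item Gan and Savin suggest constructing the packets of $\tau$ by a theta correspondence in $E_7$. For split $\Spin_8$, this correspondence is studied by Weissman \cite{We} and Wang \cite{Wa}. A quaternionic Saito--Kurokawa lift to split $\SO_8$ is studied in \cite{JMNPR}.
\item For the two analogous families of $G_2$, see Gan--Gurevich \cite{GG}, Baki\'c--Horawa--Li-Huerta--Sweeting \cite{BHLS} and Takanashi \cite{Ta}. The twisted trace formula for the triality automorphism of the split group is developed in \cite{GST}.
\end{itemize}

\section{\bf Structure Theory and Endoscopy}\label{S:structure}

\subsection{\bf The dual group.}
Let $L$ be the Galois closure of $E/F$, let $\Gamma=\Gal(L/F)$, and let $K$ be the fixed field of the subgroup of order $3$. If $E/F$ is cyclic, then $K=F$ and $L=E$. Write $\A=\A_F$.

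The dual group is $\hat G=\Spin_8(\C)$. Its simple roots are $\alpha_0,\dots,\alpha_3$, and $\Gamma$ acts by pinned automorphisms permuting $\alpha_1,\alpha_2,\alpha_3$. We identify roots with coroots, and put
\[ \alpha=\alpha_1+\alpha_2+\alpha_3,\qquad \beta=2\alpha_0+\alpha,\qquad s=\beta(-1)=\alpha(-1). \]
The centralizer of $s$ is $\hat H=\SL_2(\C)^4/\{\pm1\}$, with roots $\pm\beta,\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$. We write its elements as $(x_\beta;x_1,x_2,x_3)$. The other roots of $\hat G$ are $\frac12(\pm\beta\pm\alpha_1\pm\alpha_2\pm\alpha_3)$. The center $Z(\hat G)$ consists of the elements $(1;z_1,z_2,z_3)$ with $z_i=\pm1$ and $z_1z_2z_3=1$. The three $8$-dimensional representations restrict to $\hat H$ as
\begin{equation}\label{E:Vi}
V_i=(\C^2_\beta\otimes\C^2_i)\oplus(\C^2_j\otimes\C^2_k),\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
They are dual to three isogenies $p_i:\SO_8\to G$ defined over $L$.

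\subsection{\bf The group $H$.}
The subgroup $\hat H\rtimes\Gamma$ of ${}^LG$ is the L-group of the endoscopic group
\[ H=(\SL_2\times\Res_{E/F}\SL_2)/(\mu_2^{\Delta}\times Z_E),\qquad Z_E=\ker(\Res_{E/F}\mu_2\to\mu_2). \]
There is an isogeny $H\to\PGL_2\times\Res_{E/F}\PGL_2$. Over any extension of $F$ over which $E$ stays a field, the proper Levi subgroups of $G$ are, up to conjugacy, a maximal torus $T$, the group $M_\alpha$ with roots $\pm\alpha_i$ ($i=1,2,3$), and the group $M_\beta$ with roots $\pm\beta$. They are also the proper Levi subgroups of $H$.

\subsection{\bf Elliptic endoscopic data.}
Let $F''/F'$ be one of $F/F$, $K/K$, $K/F$ and $L/K$. Let $d$ be its degree and $\theta$ a generator of its Galois group. We consider the twisted space $\Res_{F''/F'}G\rtimes\theta$, which is just $G$ over $F'$ if $d=1$.

\begin{lemma}\label{L:data}
This space has three elliptic endoscopic data. Their groups are $G$, $H$, and a group $H'$ of inner type $A_2$ with a center of dimension $2$. Every proper elliptic endoscopic group of $H$ or $H'$ is a torus.
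\end{lemma}

\begin{proof}
The group $Z(\hat H)\cong\mu_2^3$ is a permutation module and $Z(\hat G)$ is a direct summand of it. So both have trivial $\ker^1$, and the cocycle in the definition of a datum can be taken to be trivial. A semisimple element of $\hat G^d\hat\theta$ is conjugate to $(s',1,\dots,1)\hat\theta$, and its centralizer is the connected group $Z_{\hat G}(s')$. Hence a datum is determined by a Galois-stable conjugacy class $s'$, that is, by a Galois-fixed point of the fundamental alcove. These points form a triangle, and the elliptic data are its three vertices.

The last assertion is standard in type $A_2$. For $H$, suppose that the root system of the endoscopic group is nonempty. Being Galois-stable, it contains $\beta$ or all the $\alpha_i$. Lift the semisimple element to $x\in\SL_2(\C)^4$. Then $x_\beta$ or $x_1x_2x_3$ is a sign, which is preserved by the Galois action and is reversed by $-1$. So the lift is Galois-fixed, and the datum comes from $\PGL_2\times\Res_{E/F}\PGL_2$, which has no proper elliptic data.
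\end{proof}

When a datum requires a $z$-extension, we choose unitary auxiliary data and suppress them from the notation.

\subsection{\bf Local transfer.}\label{SS:transfer}
Transfer takes stable virtual characters to (twisted) virtual characters. It commutes with parabolic induction and preserves temperedness \cite{A2}, \cite[I.4, IV, XI]{MW}. The {\em size} of an irreducible representation is the length of its Langlands exponent, and the size of a virtual character is the largest size of a constituent. A stable virtual character is a sum of characters induced from stable essentially tempered ones, of no greater size. Hence transfer does not increase size.

At a place split in $F''$, a $\theta$-stable representation has the form $\pi^{\otimes d}$, with twisted character $\tr\pi(f_1*\dots*f_d)$. We identify it with $\pi$. Twisted transfer then becomes ordinary transfer.

Three transfers need a precise normalization. One is the ordinary transfer from $H$ over $F$. The other two, defined when $E/F$ is cyclic, go from $G$ and from $H$ to $\Res_{E/F}G\rtimes\theta$. For the last of these we use the element $(s,s,s)\hat\theta$ and the restriction to ${}^LH$ of the base change embedding of ${}^LG$. For $M=T,M_\alpha,M_\beta$, the element $s$ lies in the identity component of $Z(\hat M)^\Gamma$. So each of the three data restricts on $M$ to the principal datum, and its transfer factor is constant there. We normalize this constant to be $1$. The product formula holds, as one sees at a regular rational point of $T$.

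We write $B_v$ for the twisted transfer from $G$ at $v$. On character functions it is composition with the norm map.

\section{\bf Odd A-parameters}\label{S:param}

\subsection{\bf The two families.}
We consider the following parameters $\psi$. They are families (v) and (iv) of \cite[\S 3]{GS}, the second being taken up to twists by characters of $G$. To each we attach a cocharacter $h$, a Levi subgroup $M$, and a discrete automorphic representation $\xi$ of $H$.
\begin{itemize}
\item For $\tau$ cuspidal on $\PGL_2(\A_E)$, the Arthur $\SL_2$ is the factor of $\hat H$ with root $\beta$, and the parameter of $\tau$ maps to the other three factors. Here $h=\beta$, $M=M_\alpha$, and $\xi$ is the pullback of $1\boxtimes\tau$.
\item For $\sigma$ cuspidal on $\PGL_2(\A)$, the Arthur $\SL_2$ maps diagonally to the last three factors, and the parameter of $\sigma$ maps to the first. Here $h=\alpha$, $M=M_\beta$, and $\xi$ is the pullback of $\sigma\boxtimes1$.
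\end{itemize}
In both cases $s_\psi=\psi(-1)$ equals $s$, and the global component group is $\{1,s\}$. The action on $\hat{\mathfrak g}/\hat{\mathfrak h}=\C^2_\beta\otimes\C^2_1\otimes\C^2_2\otimes\C^2_3$ shows that the value at $s$ of Arthur's character \cite{A1} is
\[ \epsilon_\psi=\epsilon(\tfrac12,\tau,\mathrm{As})\qquad\text{or}\qquad\epsilon_\psi=\epsilon(\tfrac12,\sigma\otimes\Ind_E^F1). \]
Here $\mathrm{As}$ is the $8$-dimensional tensor induction, and root numbers are products of the local constants of Langlands and Deligne.

Let $c(\psi)$ be the family of Satake parameters of $\xi$, viewed in ${}^LG$. Let $L^2_\psi(G)$ be the sum of all $\pi\subset L^2_{disc}(G)$ whose Satake parameters agree with $c(\psi)$ almost everywhere. We write $m(\pi)$ for the multiplicity of $\pi$ in $L^2_{disc}(G)$.

Call a place $v$ {\em elliptic} if $\tau$ (resp.\ $\sigma$) is square-integrable at all places over $v$. When $E/F$ is cyclic, the local component group modulo the center is generated by $s$. It has order $2$ if $v$ is elliptic and is trivial otherwise.

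A {\em regular place} for $\psi$ is a real place $u$, totally split in $E$, at which $\psi$ has the infinitesimal character of an algebraic representation of $G$. For $\sigma$, this says that $\sigma_u$ is a discrete series of weight $k\geq6$. For $\tau$, it says that the three components over $u$ are discrete series of weights $k_1\geq k_2\geq k_3$, with $k_1\neq k_2+k_3$ and $k_1\neq k_2+k_3-2$.

\subsection{\bf The local transfer of $\xi$.}
The character of $\xi_v$ is stable. Let $T_v$ be its transfer to $G(F_v)$. Let $I_v$ be the stable character induced from the representation $\tau_v|\cdot|^{h/2}$ (resp.\ $\sigma_v|\cdot|^{h/2}$) of $M(F_v)$. The exponents of $\tau_v$ and $\sigma_v$ are at most $7/64$ \cite{BB}, so $I_v$ is the character of a standard module. Let $\pi_v^0$ be its Langlands quotient and $r_v$ its size.

\begin{lemma}\label{L:lead}
The size of $T_v-I_v$ is less than $r_v$. In particular, $\pi_v^0$ has coefficient $1$ in $T_v$.
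\end{lemma}

\begin{proof}
In $\xi_v$, write the trivial representation of each local factor $\PGL_2$ as a principal series minus the Steinberg representation, and expand. One term is induced from $M$ and transfers to $I_v$. The others have smaller size, since the four positive roots of $\hat H$ are orthogonal.
\end{proof}

\subsection{\bf The main theorems.}

\begin{thm}\label{T:A}
Let $E/F$ be any cubic extension, and let $\psi$ be an odd parameter with a regular place $u$. For every $v$, the distribution $T_v$ is the character of a unitary representation $\Pi_v$ of finite length. As representations of $G(\A^u)$,
\[ \bigoplus_{\pi\subset L^2_\psi(G)}m(\pi)\,\pi^u\;\cong\;\bigotimes_{v\neq u}\Pi_v, \]
where $\pi$ runs over isomorphism classes.
\end{thm}

\begin{thm}\label{T:B}
Suppose in addition that $E/F$ is cyclic. There are decompositions $\Pi_v=\pi_v^+\oplus\pi_v^-$, depending only on $\psi_v$, with the following properties.
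\begin{itemize}
\item[(i)] $\pi_v^+$ contains $\pi_v^0$, and $\pi_v^-=0$ if $v$ is not elliptic.
\item[(ii)] $\pi_v^+-\pi_v^-$ is stable, and $\pi_v^++\pi_v^-$ is the transfer of $\xi_v$.
\item[(iii)] With the sum taken over families of signs $\eta_v$, almost all equal to $+$,
\[ L^2_\psi(G)\;\cong\bigoplus_{\prod_v\eta_v=\epsilon_\psi}\ \bigotimes_v\pi_v^{\eta_v}. \]
\end{itemize}
\end{thm}

As in Arthur's conjecture, the $\pi_v^\pm$ are not asserted to be irreducible.

\begin{thm}\label{T:C}
Let $E/F$ be any cubic extension, and let $u$ be a real place totally split in $E$. Let $\pi\subset L^2_{disc}(G)$ be irreducible. Suppose that $\pi_u$, tensored with some algebraic representation of $G$, has nonzero $(\mathfrak g,\mathfrak k)$-cohomology in an odd degree. Then a twist of $\pi$ by an automorphic character lies in $L^2_\psi(G)$, for an odd parameter $\psi$ with regular place $u$.
\end{thm}

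\section{\bf The Real Place}\label{S:real}

From now on $u$ is a real place totally split in $E$, so that $G(F_u)$ is split. An infinitesimal character is {\em regular integral} if it is that of an algebraic representation of $G$. A {\em twist} of a representation of $G(F_u)$ is its product with a character of the group of connected components.

\begin{lemma}\label{L:singular}
A representation unitarily induced from a proper parabolic subgroup of $G(F_u)$ does not have regular integral infinitesimal character.
\end{lemma}

\begin{proof}
If a unitary representation of a Levi subgroup $M'$ has real infinitesimal character $\lambda$, then $-\lambda=w\lambda$ for some $w$ in the Weyl group of $M'$. The element $-w$ lies in the Weyl group of $G$, fixes $\lambda$, and is nontrivial if $M'\neq G$.
\end{proof}

\subsection{\bf Frames.}
The root system $D_4$ is the disjoint union of three subsystems of type $4A_1$, which we call frames. A reflection preserves the frame of its root and exchanges the other two. The compact roots of a compact maximal torus form a frame. As $G$ is adjoint, the real Weyl group is the full stabilizer of this frame.

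Fix a regular integral $\lambda$. In this section, simple roots are those of the chamber of $\lambda$. There are three discrete series $D_1,D_2,D_3$ with infinitesimal character $\lambda$. The compact frame contains the three outer simple roots for $D_1$, the central simple root for $D_2$, and no simple root for $D_3$.

\subsection{\bf Adams--Johnson packets.}
We recall the following from \cite{AJ}, \cite[\S5]{A1} and \cite[\S9]{Ko}. An A-parameter with infinitesimal character $\lambda$ determines a set $J$ of simple roots, and its $\SL_2$ is principal in the Levi subgroup spanned by $J$. The members of its packet are indexed by the orbits of the Weyl group $W_J$ on $\{D_1,D_2,D_3\}$. For an orbit, let $q$ be the number of noncompact positive roots in the span of $J$. On the elliptic set, the character of the corresponding member is $(-1)^q$ times the sum over the orbit. The sum of the members with the signs $(-1)^q$ is stable, and $(-1)^q$ equals $\langle s_\psi,\cdot\rangle$ up to a common sign. The packets satisfy the endoscopic character identities.

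By \cite{VZ}, the irreducible unitary representations with cohomology are the twists of these members, and their cohomology lies in degrees congruent to $8-q$ modulo $2$.

Call the packet {\em odd} if $J$ consists of one root or of the three outer roots. Equivalently, the neutral element of its $\SL_2$ is conjugate to $\beta$ or to $\alpha$.

\begin{prop}\label{P:real}
\begin{itemize}
\item[(i)] An odd packet has two members: the non-tempered Langlands quotient $\pi^+$ and a discrete series $\pi^-$.
\item[(ii)] No twist of a member of a non-odd packet has cohomology in odd degree.
\item[(iii)] There is a test function $\varphi_\lambda$ with vanishing stable orbital integrals, whose trace is $1$ on every twist of a member of an odd packet with infinitesimal character $\lambda$, and is $0$ on irreducible representations with other infinitesimal characters.
\item[(iv)] If $u$ is regular for $\psi$, then $\psi_u$ has an odd packet $\{\pi_u^+,\pi_u^-\}$, and $T_u=\pi_u^++\pi_u^-$.
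\end{itemize}
\end{prop}

\begin{proof}
For an odd packet, $J$ lies in the compact frame of $D_j$ with $j=1$ or $2$. The orbits are $\{D_j\}$, with $q=0$, and $\{D_{3-j},D_3\}$, with $q=|J|$ odd. This gives (i). On the elliptic set we have $\pi^-=D_j$ and $\pi^+=-D_{3-j}-D_3$, and twisting has no effect there. If $\varphi_j$ is a pseudo-coefficient of $D_j$, then $\varphi_\lambda=\varphi_1+\varphi_2-2\varphi_3$ satisfies (iii).

If $J$ is empty or consists of two outer roots, then $q$ is $0$ or $2$. In the remaining non-odd cases $W_J$ is transitive on the frames. The span of $J$ then meets the three frames equally, so $q$ is even. This gives (ii).

In (iv), the character identity for $s=s_\psi$ shows that $T_u$ is a multiple of $\pi_u^++\pi_u^-$. The multiple is $1$ by Lemma \ref{L:lead}.
\end{proof}

\section{\bf Satake Parameters}\label{S:satake}

\subsection{\bf Odd classes.}
A {\em class} is a family of Satake parameters, defined at almost all places. For a class $c$ of $G$ over $L$, write $|c_w|=q_w^{\nu_w}$, where $\nu_w$ is a real cocharacter up to conjugacy. Call $c$ {\em odd} if $\nu_w$ tends to $\beta/2$ or to $\alpha/2$ along some infinite sequence of places. A class of $G$ or of an endoscopic group over $F$ or $K$ is odd if its image over $L$ is odd.

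\begin{lemma}\label{L:type}
Suppose that $\nu_w=h'/2+\nu'_w$, where $h'$ is a fixed cocharacter and the weights of $\nu'_w$ on $V_1$ are bounded in absolute value by a constant less than $1/2$. If $\nu_w$ tends to $h/2$ along some sequence, with $h=\beta$ or $\alpha$, then $h'$ is conjugate to $h$.
\end{lemma}

\begin{proof}
The weights of $h/2$ and $h'/2$ on $V_1$ lie in $\frac12\Z$, so they must coincide. The conjugacy classes of $\beta$ and $\alpha$ are determined by these weights.
\end{proof}

The hypothesis holds for the discrete and the unitarily induced automorphic representations of all the groups we shall meet, with $h'$ the neutral element of their Arthur $\SL_2$. For $G$ over $L$ this follows from \cite{A3} and \cite{LRS}. For $H'$ it follows from \cite{LRS}, and for $H$ and its Levi subgroups from (\ref{E:Vi}) and \cite{BB}.

In these cases the converse also holds: if $h'$ is conjugate to $\beta$ or $\alpha$, then the class is odd. Indeed, $\nu'_w$ then comes from unitary cuspidal representations of groups $\GL_n$ with $n\leq4$. By Rankin--Selberg theory and \cite{Ki}, the coefficients of their Hecke polynomials are at most $q_w^\varepsilon$ on a set of density one, for each $\varepsilon>0$. In particular, $c(\psi)$ is odd.

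\begin{lemma}\label{L:rigid}
Let $\delta=\mathrm{diag}(q^{1/2},q^{-1/2})$, and let $x\in\hat H$ be semisimple.
\begin{itemize}
\item[(i)] Among the elements $x=(\delta;x_1,x_2,x_3)$ whose $x_i$ have exponents at most $7/64$, the $\hat G$-class of $x$ determines the class of each $x_i$.
\item[(ii)] Among the elements $x=z\cdot(x_\beta;\delta,\delta,\delta)$, where $z\in Z(\hat G)$ and $x_\beta$ has exponent at most $7/64$, the $\hat G$-class of $x$ determines $z$ and the class of $x_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the eigenvalues of $x$ on $V_i$ whose exponent is within $7/64$ of $1/2$. By (\ref{E:Vi}), they are those of $q^{1/2}x_i$ in (i), and those of $z_iq^{1/2}x_\beta$ in (ii). In (ii), the largest eigenvalue is $z_iq$.
\end{proof}

\subsection{\bf The odd spectrum of $H$.}
An element $\omega\in H^1(F,Z(\hat G))$ defines automorphic characters of $G$ and of $H$.

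\begin{lemma}\label{L:H}
\begin{itemize}
\item[(i)] The discrete automorphic representations of $H(\A)$ with odd class are the $\xi'\otimes\omega$, where $\xi'$ is attached to an odd parameter $\psi'$. Each has multiplicity one.
\item[(ii)] Let $\psi$ have a regular place. If the class of $\xi'\otimes\omega$ maps to $c(\psi)$, then $\xi'\otimes\omega=\xi$. When $E/F$ is cyclic, it suffices that the two classes agree over $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{L:type}, such a representation is trivial on exactly one of $\SL_2(\A)$ and $\SL_2(\A_E)$. Let $k$ be $F$ or a completion of $F$. Since $H^1(k,\SL_2)=1$, we have
\[ H(k)/\SL_2(k)=\PGL_2(E\otimes k),\qquad H(k)/\SL_2(E\otimes k)=\PGL_2(k)\times H^1(k,Z_E). \]
By Poitou--Tate duality, the automorphic characters of the last factor are the $\omega$. Now use multiplicity one for $\PGL_2$.

(ii) Recall that $h=\beta$ or $\alpha$. By Lemma \ref{L:type}, $\psi'$ and $\psi$ lie in the same family. In the first family we absorb $\omega$ into $\tau'$. Then Lemma \ref{L:rigid} gives $\tau'_L=\tau_L$. In the second it gives $\sigma'_L=\sigma_L$ and $\omega_L=1$, so that $\omega=1$ because $H^1(\Gamma,Z(\hat G))=0$. All central characters are trivial, so the description of the fibers of cyclic base change \cite{AC} leaves no room for a cubic twist. This settles the cyclic case.

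In the non-Galois case we must exclude the twist by the quadratic character of $K/F$. Let $v$ have Frobenius $(23)$. The representation $V_1$ extends to $\hat G\rtimes\langle(23)\rangle$. As in Lemma \ref{L:rigid}, its eigenvalues of exponent near $1/2$ recover the Satake parameter of $\sigma$ at $v$, or that of $\tau$ at the place of degree one over $v$. These are the places at which the twist is nontrivial. So if the twist had the same class, then $\sigma$ or $\tau$ would be dihedral for $K/F$ or $L/E$. This is impossible, since it is a discrete series over $u$, which splits in $L$.
\end{proof}

\section{\bf Descent from $\SO_8$}\label{S:descent}

\subsection{\bf The trace formula.}
Let $F''/F'$ be as in Lemma \ref{L:data}. Fix a sufficiently large finite set $S$ of places, and a family $c$ of Satake parameters of $G$ over $F''$ outside $S$. For test functions $f$ at the places in $S$, one has \cite[X.8.1]{MW}
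\begin{equation}\label{E:TF}
I_c(f)=\sum_{G'\in\{G,H,H'\}}\iota(G')\sum_{c'\mapsto c}S^{G'}_{c'}(f^{G'}).
\end{equation}
The identity holds separately for each infinitesimal character, and its sums are then finite for each $f$. The distribution $I_c$ is the (twisted) trace on the $c$-part of the discrete spectrum, plus terms supported on representations unitarily induced from discrete representations of proper Levi subgroups. The $S^{G'}_{c'}$ are stable, and are defined inductively by the untwisted case of the same formula for $G'$.

The constants $\iota(G')$ are positive. When $d=1$ we have $\iota(G)=1$ and $\iota(H)=1/2$. Indeed, $Z(\hat G)^\Gamma=1$, so the datum $H$ has no outer automorphisms, and $Z(\hat H)^\Gamma=\{1,s\}$.

\subsection{\bf The split group.}\label{SS:SO8}
Let $\Pi$ be a discrete automorphic representation of $G(\A_L)$ with class $c$. The pullback of its automorphic forms along $p_i$ contains a discrete representation $\pi$ of $\SO_8$. By \cite[Theorem 1.5.2]{A3}, $\pi$ has a parameter $\psi'$, which is determined by $V_i\circ c$. Each $\pi_w$ lies, up to the outer automorphism, in the packet of $\psi'_w$, and
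\begin{equation}\label{E:SO8}
\prod_w\langle s_{\psi'},\pi_w\rangle=\epsilon_{\psi'}(s_{\psi'}).
\end{equation}
At a real place with regular integral infinitesimal character, the packet is that of Adams and Johnson \cite{AMR}. Unitarily induced representations also have parameters, obtained from their inducing data.

If $c=c(\psi)_L$, then
\begin{equation}\label{E:psi'}
\psi'=\tau_i[2]\boxplus(\tau_j\boxtimes\tau_k)\qquad\text{or}\qquad\psi'=\sigma_L[2]\boxplus[3]\boxplus[1].
\end{equation}
Here $[n]$ is the $n$-dimensional representation of $\SL_2$, the $\tau_i$ are the three base changes of $\tau$ to $L$, and $\boxtimes$ is the functorial product of \cite{Ra}.

\subsection{\bf Auxiliary terms.}
Fix a class $c$ over $L$. Consider (\ref{E:TF}) for all the extensions $F''/F'$ and all classes restricting to $c$. We call the following terms {\em auxiliary}:
\begin{itemize}
\item[(a)] the discrete or induced terms for $G$ over $L$;
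\item[(b)] the induced terms for $G$ over $F$ or $K$;
\item[(c)] the transfers of $S^H_{c'}$ and $S^{H'}_{c'}$.
\end{itemize}
At each place over $u$, the local group is $G(F_u)$. Let $\mathcal X(c)$ be the set of its irreducible representations which occur at such a place in an auxiliary term.

\begin{lemma}\label{L:aux}
Let $\pi_u\in\mathcal X(c)$.
\begin{itemize}
\item[(i)] If $c=c(\psi)_L$ and $u$ is regular for $\psi$, then $\pi_u$ has regular integral infinitesimal character.
\item[(ii)] Suppose that $\pi_u$ has regular integral infinitesimal character. Then it occurs in no induced term and in no term from $H'$. It is a twist of a member of an Adams--Johnson packet which is odd if and only if $c$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In case (a), this follows from (\ref{E:psi'}). In cases (b) and (c), Lemma \ref{L:type} shows that the Arthur $\SL_2$ of any representation involved has neutral element conjugate to $h$. This excludes the tori which enter the definition of $S^H$ and $S^{H'}$. It also excludes $H'$. Indeed, a Levi subgroup of $H'$ of semisimple rank one has trivial relative Weyl group and does not enter the discrete part, so only the trivial and the principal $\SL_2$ of type $A_2$ occur. A term in (b) is induced from a Levi subgroup common to $G$ and $H$.

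Thus in both cases $\pi_u$ comes from a discrete or unitarily induced representation of $H$ which is trivial on the same factor as $\xi$. On the other factor it is given by an automorphic representation $\rho$ of $\GL_2$ which is cuspidal or unitarily induced. A twisted datum alters Satake parameters only by elements of $Z(\hat H)$. So by Lemma \ref{L:rigid}, $\rho$ and $\tau$ (resp.\ $\sigma$) have the same adjoint lift to $\GL_3$ over $L$. Hence $\pi_u$ has the infinitesimal character of $\psi_u$.

(ii) At $u$, the group $H'$ is a proper Levi subgroup of $G$, and transfer from it is parabolic induction. So the first assertion follows from Lemma \ref{L:singular}. The same lemma removes the induced terms of $H$.

In case (a), \S\ref{SS:SO8} shows that $\pi_u$ agrees on the identity component with a member of an Adams--Johnson packet. In case (c), the representations in $S^H_{c'}$ are, at $u$, trivial or discrete series on each factor $\SL_2$. The trivial factors are the same for all of them, being determined by $c'$. So $S^H_{c'}$ is at $u$ a combination of stable Adams--Johnson characters, and its transfer is supported on Adams--Johnson packets of $G$.

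In both cases the $\SL_2$ of the packet is the global one. By Lemma \ref{L:type} and its converse, it is odd exactly when $c$ is.
\end{proof}

\subsection{\bf Descent.}

\begin{prop}\label{P:descent}
Let $F'=K$ or $F$, and let $\pi$ be a discrete automorphic representation of $G(\A_{F'})$ whose class restricts to $c$. Then its components over $u$ lie in $\mathcal X(c)$.
\end{prop}

\begin{proof}
We treat $F''/F'=L/K$ first, and then $K/F$ if $K\neq F$. Let $u'$ be a place of $F'$ over $u$, and let $\pi_u\notin\mathcal X(c)$. Fix $S$, a family $c''$ over $F''$ restricting to $c$, and an infinitesimal character over $F''$. Put
\[ R=\sum_{\pi'}m(\pi_u\otimes\pi')\,\tr\pi'_{S-\{u'\}}, \]
where $\pi_u\otimes\pi'$ runs over the discrete representations of $G(\A_{F'})$ which are unramified outside $S$ and lie over these data. We must show that $R=0$.

Take the coefficient of $\pi_u$ at $u'$ in the untwisted formula (\ref{E:TF}) over $F'$. The auxiliary terms do not contribute, so $R$ is the coefficient of $\pi_u$ in $\sum_{c'\mapsto c''}S^G_{c'}$. In particular $R$ is stable.

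Now take the coefficient of $\pi_u$ in the twisted formula for $F''/F'$. The left side gives $0$: by the definition of $\mathcal X(c)$ if $F''=L$, and by the first step if $F''=K$. Hence $R(f^G)=0$ for every twisted test function $f$.

At each finite place of $S$, choose a compact open subgroup so small that its elements are $d$-th powers, and hence norms. Its characteristic function is then a transfer $f_v^G$ \cite[\S3.3]{La}. With these functions inserted, $R$ becomes a finite non-negative combination of unitary characters at the remaining archimedean places. Its character function vanishes at all strongly regular norms, and so it vanishes near $1$. Evaluating on $\phi*\phi^*$, with $\phi$ an approximate identity, shows that every coefficient is zero. Since the compact open subgroups can be taken arbitrarily small, $R=0$.
\end{proof}

\section{\bf Arbitrary Cubic Fields}\label{S:all}

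\subsection{\bf The basic identity.}
Let $c$ be an odd class over $F$, and let $\lambda$ be regular integral. Apply the untwisted formula (\ref{E:TF}) to $f=\varphi_\lambda\otimes f^u$. The term $S^G_c$ vanishes, since $\varphi_\lambda$ has vanishing stable orbital integrals. The induced terms and the term of $H'$ vanish by Lemma \ref{L:aux}(ii). By the same lemma and Proposition \ref{P:descent}, every discrete $\pi$ with class $c$ and infinitesimal character $\lambda$ at $u$ has $\tr\pi_u(\varphi_\lambda)=1$. Finally, the tori do not contribute to $S^H$ in an odd class. By Lemma \ref{L:H}(i) we obtain
\begin{equation}\label{E:basic}
\sum_\pi m(\pi)\,\tr\pi^u(f^u)=\frac12\sum_{\xi'\otimes\omega\,\mapsto\,c}\tr(\xi'\otimes\omega)(f^H).
\end{equation}
Here $\pi$ runs over the representations which are unramified outside $S$, have class $c$, and have infinitesimal character $\lambda$ at $u$.

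\subsection{\bf Proof of Theorem \ref{T:C}.}
Let $c$ be the class of $\pi$. By Proposition \ref{P:descent}, $\pi_u$ lies in $\mathcal X(c_L)$. Lemma \ref{L:aux}(ii) and Proposition \ref{P:real}(ii) show that $c$ is odd. If $\lambda$ is the infinitesimal character of $\pi_u$, the left side of (\ref{E:basic}) is a nonzero distribution. So $c$ is the class of some $\xi'\otimes\omega$ with infinitesimal character $\lambda$ at $u$. Then $\pi\otimes\omega^{-1}$ lies in $L^2_{\psi'}(G)$. \qed

\subsection{\bf Proof of Theorem \ref{T:A}.}
Take $c=c(\psi)$. By Proposition \ref{P:descent} and Lemma \ref{L:aux}(i), every $\pi\subset L^2_\psi(G)$ has regular integral infinitesimal character at $u$. So it is counted in (\ref{E:basic}) for some $\lambda$ and all large $S$.

By Lemma \ref{L:H}(ii), the only term on the right is that of $\xi$. By Proposition \ref{P:real}, $T_u(\varphi_\lambda)$ is $2$ if $\lambda$ is the infinitesimal character of $\psi_u$, and $0$ otherwise. Hence only that $\lambda$ occurs, and
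\begin{equation}\label{E:half}
\sum_\pi m(\pi)\,\tr\pi_{S-\{u\}}=\bigotimes_{v\in S-\{u\}}T_v.
\end{equation}
Fix $v\in S-\{u\}$, and take the coefficient of $\pi^0_{v'}$ at all the other places $v'$. By Lemma \ref{L:lead}, this shows that $T_v$ is a sum of irreducible unitary characters. The same holds at $u$ by Proposition \ref{P:real}(iv). Outside $S$, the fundamental lemma shows that $\pi_v^0$ is the only spherical constituent of $T_v$. Letting $S$ grow gives the theorem. \qed

\section{\bf Inert Places}\label{S:inert}

For the rest of the paper, $E/F$ is cyclic and $u$ is regular for $\psi$. Let $\mathcal V_v$ be the space of stable virtual characters supported on the constituents of $\Pi_v$. The aim of this section is the following result.

\begin{prop}\label{P:inj}
The base change transfer $B_v$ is injective on $\mathcal V_v$.
\end{prop}

This is clear if $v$ splits. So let $E_v$ be a field; then $v$ is finite. The kernel of $B_v$ consists of the stable characters which vanish at all strongly regular norms. Elements near $1$ are norms, so the proposition holds if $\Pi_v$ is irreducible.

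\subsection{\bf The non-elliptic case.}
The argument below is of the kind used in \cite[Appendix B]{GS}.

\begin{lemma}\label{L:irred}
If $v$ is inert and not elliptic, then $\Pi_v$ is irreducible.
\end{lemma}

\begin{proof}
The representation $\xi_v$ is induced from a character of $M_\beta$ (for $\tau$) or of $M_\alpha$ (for $\sigma$). So $T_v$ is induced from the same character. The relative root system has type $G_2$, and the Jacquet module of $T_v$ along the Borel subgroup consists of six characters $\chi_1,\dots,\chi_6$. Here $\chi_{j+1}$ is obtained from $\chi_j$ by the reflection in a simple relative root $\gamma_j$.

Let $t$ be the exponent of $\tau_v$ or $\sigma_v$, so that $|t|\leq7/64$. Up to sign, the real parts of the five characters $\chi_j\circ\gamma_j^\vee$ are
\[ 2t,\quad\tfrac12\pm t,\quad\tfrac12\pm3t\qquad\text{or}\qquad 2t,\quad\tfrac12\pm t,\quad\tfrac32\pm t. \]
None of these is $\pm1$. The rank one Levi subgroup of $\gamma_j$ maps onto $\PGL_2(F_v)$ or $\PGL_2(E_v)$, since $G$ is adjoint. So its principal series induced from $\chi_j$ is irreducible. It follows that $\chi_j$ and $\chi_{j+1}$ have the same multiplicity in the Jacquet module of any constituent of $T_v$, and that this multiplicity is even if $\chi_j=\chi_{j+1}$.

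The real part of each $\chi_j$ is within $|t|\sqrt6$ of a conjugate of $h/2$, and distinct conjugates are at distance at least $1/\sqrt2$. The stabilizer of $h$ in the relative Weyl group has order $2$. So either the $\chi_j$ are all distinct, or each occurs exactly twice and $\chi_3=\chi_4$. In both cases, a constituent which has one of the $\chi_j$ has all six. Every constituent of a principal series has a nonzero Jacquet module, so there is only one constituent.
\end{proof}

\subsection{\bf The elliptic case.}
Let $M'$ be any Levi subgroup of $G$ over $F_v$, possibly $G$ itself, and let $A$ be the split part of its center.

\begin{lemma}\label{L:norm}
If $\gamma\in M'(F_v)$ is strongly regular and elliptic, then $\gamma z^2$ is a norm for all $z$ in some coset of $A(F_v)^3$.
\end{lemma}

\begin{proof}
An elliptic element is a norm if and only if it has trivial image in the cokernel $Q$ of the norm map $H^0_{ab}(E_v,M')\to H^0_{ab}(F_v,M')$ \cite[\S2.5]{La}. The group $Q$ is killed by $3$. The center of the simply connected cover of the derived group of $M'$ is a $2$-group, so $Q$ is generated by the rational points of the center of $M'$. This center is a product of copies of $\mathbb G_m$ and $\Res_{E_v/F_v}\mathbb G_m$, and the norm is surjective on the latter. So $A(F_v)$ maps onto $Q$, and hence so does $A(F_v)^2$.
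\end{proof}

\begin{proof}[Proof of Proposition \ref{P:inj}]
By Lemma \ref{L:irred}, we may assume that $v$ is elliptic. The exponents of the trivial representation and of the discrete series of $\PGL_2$ are characters with positive square. So the same holds for the central exponents of all Jacquet modules of $\xi_v$.

By \cite[Theorem 5.6]{Hi}, the Jacquet module $r_{M'}(T_v)$ is a sum of transfers of Jacquet modules of $\xi_v$, conjugated by elements of the relative Weyl group. These transfers preserve central characters on $A$, because the transfer factor is $1$ on $T$. So every character by which $A(F_v)$ acts in $r_{M'}(T_v)$ has positive square. Since $T_v$ is a true representation, the same holds for each of its constituents.

Let $R\in\mathcal V_v$ vanish on norms, and let $\gamma$ be strongly regular and elliptic in $M'(F_v)$. The function $z\mapsto\Theta_{r_{M'}R}(\gamma z^2)$ is a linear combination of positive characters of $A(F_v)$. By Casselman's theorem \cite{Ca}, it vanishes for all sufficiently contracting $z$ in the coset of Lemma \ref{L:norm}. Hence it vanishes identically. Thus every $r_{M'}R$ vanishes on the elliptic set of $M'$.

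Suppose that $R\neq0$, and choose $M'$ minimal with $r_{M'}R\neq0$. By \cite{Ka}, $r_{M'}R$ is a combination of properly induced characters. All its proper Jacquet modules vanish. By \cite[\S5]{BDK}, there is an operator of the form $1+\sum c_{M''}\Ind_{M''}\circ r_{M''}$, summed over the proper Levi subgroups $M''$ of $M'$, which kills all properly induced characters. Applying it gives $r_{M'}R=0$, a contradiction.
\end{proof}

\section{\bf The Multiplicity Formula}\label{S:AMF}

\subsection{\bf Signs on the split group.}
Let $\psi'$ be the parameter (\ref{E:psi'}) for $i=1$. For a place $w$ of $E$ over $v$, let $\mathcal P_w$ be the set of irreducible representations $\Pi$ of $G(E_w)$ whose pullback along $p_1$ has a constituent $\pi$ in the packet of $\psi'_w$. Put $\eta(\Pi)=\langle s_{\psi'},\pi\rangle$.

\begin{lemma}\label{L:sign}
The sign $\eta$ is well defined on $\mathcal P_w$.
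\begin{itemize}
\item[(i)] We have $\eta(\Pi)=1$ if $v$ is not elliptic, or if $\Pi$ has size $r_v$.
\item[(ii)] Over $u$, we have $\eta(\pi_u^\pm)=\pm1$.
\item[(iii)] If $\Pi$ is a discrete automorphic representation of $G(\A_E)$ with class $c(\psi)_E$, then $\Pi_w\in\mathcal P_w$ for all $w$, and $\prod_w\eta(\Pi_w)=\epsilon_\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v$ is not elliptic, the centralizer of $\psi_w$ contains a maximal torus of one of the four factors of $\hat H$. The central element of that factor is congruent to $s$ modulo $Z(\hat G)$. So $s_{\psi'}$ is trivial in Arthur's component group, and $\eta=1$.

If $v$ is elliptic, then $\psi'_w$ is bounded, and no representation occurs in its packet with both signs. For finite $w$ this is the multiplicity one theorem of M{\oe}glin \cite{Mo}, \cite{Xu}. For real $w$ it follows from \cite{AAM}, since in the packets of \cite{ABV} the sign is given by the parity of the dimension of the orbit attached to the L-parameter of $\pi$. So $\langle s_{\psi'},\pi\rangle$ is the sign of the coefficient of $\pi$ in the stable character of the packet. That character is invariant under conjugation by $G(E_w)$, so $\eta$ is well defined. Its terms of size $r_v$ form the L-packet of $\psi'_w$, with coefficients $+1$ \cite[Proposition 7.4.1 and its proof]{A3}. This proves (i). Part (ii) follows from \cite{AMR} and \S\ref{S:real}.

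For (iii) we use (\ref{E:SO8}). By (\ref{E:psi'}), its right side is $\epsilon(\frac12,\tau_1\times\tau_2\times\tau_3)$ or $\epsilon(\frac12,\sigma_E)^3$. The second is $\epsilon_\psi$. The first is the product of the root numbers of the twists of $\mathrm{As}(\tau)$ by the three characters of $\Gal(E/F)$. The two nontrivial twists are dual to each other, so this too is $\epsilon_\psi$.
\end{proof}

\subsection{\bf The component at $u$.}
Let $\lambda$ be the infinitesimal character of $\psi_u$.

\begin{lemma}\label{L:u}
The only members of $\mathcal X(c(\psi)_E)$ with infinitesimal character $\lambda$ are $\pi_u^+$ and $\pi_u^-$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:aux}, only $H$ and the discrete spectrum over $E$ contribute. By Lemma \ref{L:H}(ii), both the ordinary and the twisted term of $H$ come from $\xi$ alone, and they give $T_u$.

Let $\Pi$ be discrete over $E$, and suppose that $\Pi_w$ has infinitesimal character $\lambda$, with $w$ over $u$. We apply \S\ref{SS:SO8} for $i=1,2,3$. If $\Pi_w$ is tempered, then it is the discrete series $\pi_u^-$, since the labelling of the $D_j$ is invariant under diagram automorphisms. Otherwise $\Pi_w$ is the Langlands quotient for an odd local parameter $\psi''$, and $V_i\circ\psi''\cong V_i\circ\psi_u$ for all $i$. The argument of Lemma \ref{L:rigid}, applied to the summands of these representations, gives $\psi''=\psi_u$. So $\Pi_w=\pi_u^+$.
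\end{proof}

\subsection{\bf Proof of Theorem \ref{T:B}.}
Let $c=c(\psi)$. Fix a large $S$ containing all the elliptic places. Tensor products below are over $S-\{u\}$. By Theorem \ref{T:A} and its proof, Proposition \ref{P:descent} and Lemma \ref{L:u}, we can write
\[ I_c=\pi_u^+\otimes A^++\pi_u^-\otimes A^-,\qquad A^++A^-=\bigotimes T_v, \]
where $A^+$ and $A^-$ are true characters. Put $D=A^+-A^-$. Subtracting the term of $H$ gives
\begin{equation}\label{E:stable}
S^G_c=\tfrac12(\pi_u^+-\pi_u^-)\otimes D.
\end{equation}
So $D$ lies in $\bigotimes\mathcal V_v$, and our task is to compute it.

If $c'\neq c$ also restricts to $c_E$, then no representation of $H$ maps to $c'$, by Lemma \ref{L:H}(ii). Hence (\ref{E:basic}) shows that the discrete spectrum of class $c'$ is zero, and so $S^G_{c'}=0$.
\vskip 5pt

\noindent{\em Step 1: the twisted formula.}
Let $\tilde T_v$ be the twisted transfer of $\xi_v$, and put $\tilde T=\bigotimes\tilde T_v$ and $B=\bigotimes B_v$. Consider (\ref{E:TF}) for $E/F$ and $c_E$, with infinitesimal character $\lambda$ at $u$. By Lemmas \ref{L:aux} and \ref{L:u}, it reads
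\[ \pi_u^+\otimes\tilde A^++\pi_u^-\otimes\tilde A^-=a\,(\pi_u^+-\pi_u^-)\otimes BD+b\,(\pi_u^++\pi_u^-)\otimes\tilde T, \]
with constants $a,b>0$. Here the $\tilde A^\pm$ are combinations of twisted characters which come from discrete automorphic representations of $G(\A_E)$. Therefore
\[ \tilde A^++\tilde A^-=2b\,\tilde T,\qquad\tilde A^+-\tilde A^-=2a\,BD. \]

The proof of Lemma \ref{L:lead} shows that $\tilde T_v-B_vI_v$ has size less than $r_v$. The character $B_vI_v$ has size exactly $r_v$, since it is induced from a nonzero essentially tempered twisted character with the same exponent as $I_v$. So $\tilde T_v\neq0$. By the first equation and Lemma \ref{L:sign}(iii), each $\tilde T_v$ is then supported on $\prod_{w|v}\mathcal P_w$.

Let $\tilde S_v$ be obtained from $\tilde T_v$ by multiplying the coefficient of each $\Pi$ by $\prod_{w|v}\eta(\Pi_w)$. It depends only on $\psi_v$. By Lemma \ref{L:sign}(ii), the three places over $u$ contribute the sign $(\pm1)^3=\pm1$ on $\pi_u^\pm$. So by Lemma \ref{L:sign}(iii), the product of the signs away from $u$ is $\pm\epsilon_\psi$ on the support of $\tilde A^\pm$. Multiplying by these signs turns the first equation into the second. We obtain
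\begin{equation}\label{E:key}
a\,BD=b\,\epsilon_\psi\bigotimes\tilde S_v.
\end{equation}

\noindent{\em Step 2: descent of the stable character.}
By Proposition \ref{P:inj} and (\ref{E:key}), there is a unique $S_v\in\mathcal V_v$ with $B_vS_v=\tilde S_v$, and
\[ aD=b\,\epsilon_\psi\bigotimes S_v. \]
By uniqueness, $S_v$ depends only on $\psi_v$.

Let $x$ be the coefficient of $\pi_v^0$ in $S_v$. Then $S_v-xI_v$ is stable and has size less than $r_v$. Hence so is the size of $\tilde S_v-xB_vI_v$. On the other hand, $\tilde S_v-B_vI_v$ has size less than $r_v$ by Lemma \ref{L:sign}(i). Hence $x=1$.

The representation $\bigotimes\pi_v^0$ occurs exactly once in $A^++A^-$, so its coefficient in $D$ is $\pm1$. Since $a$ and $b$ are positive, it follows that $a=b$. Thus
\begin{equation}\label{E:final}
D=\epsilon_\psi\bigotimes S_v,\qquad A^\pm=\tfrac12\Big(\bigotimes T_v\pm\epsilon_\psi\bigotimes S_v\Big).
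\end{equation}

\noindent{\em Step 3: the packets.}
For $v\neq u$, define
\[ \pi_v^\pm=\tfrac12(T_v\pm S_v). \]
Take the coefficient of $\pi^0_{v'}$ in $A^\pm$ at all places $v'\neq v$. This shows that $\pi_v^+$ and $\pi_v^-$ are true characters. They therefore give a decomposition of $\Pi_v$, with $\pi_v^0\subset\pi_v^+$.

If $v$ is not elliptic, then $S_v=T_v$. This follows from Lemma \ref{L:sign}(i) when $v$ splits, and from Lemma \ref{L:irred} when $v$ is inert. At $u$ we take the two representations of Proposition \ref{P:real}, and put $S_u=\pi_u^+-\pi_u^-$. By Lemma \ref{L:sign}(ii), this agrees with the recipe used at the other places. We have proved (i) and (ii).

Finally, (\ref{E:final}) gives
\[ I_c=\frac12\Big(\bigotimes_{v\in S}(\pi_v^++\pi_v^-)+\epsilon_\psi\bigotimes_{v\in S}(\pi_v^+-\pi_v^-)\Big)=\sum_{\prod\eta_v=\epsilon_\psi}\ \bigotimes_{v\in S}\pi_v^{\eta_v}. \]
Letting $S$ grow gives (iii). \qed

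\subsection{\bf The stable multiplicity formula.}
By (\ref{E:stable}) and (\ref{E:final}), we have also shown that
\[ S^G_{c(\psi)}=\frac{\epsilon_\psi}2\bigotimes_vS_v. \]
All terms on the right of (\ref{E:TF}) are now known for the class $c(\psi)$. Since $G$ shares its endoscopic groups with its inner forms, this determines the character of the $\psi$-part of the spectrum of every anisotropic inner form of $G$, in terms of the local transfers of $\xi_v$ and $S_v$.

\end{document}
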